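# Global well-posedness of the Benjamin–Ono–Zakharov–Kuznetsov equation in the energy space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the BO–ZK equation on $\mathbb R^2$, with the sign of dispersion for which it has solitary waves, is globally well-posed in its energy space $H^{1/2,1}$. The data may be arbitrarily large, uniqueness is unconditional, and higher Sobolev norms grow at most polynomially. For both signs we prove unconditional local well-posedness slightly below the energy space. The previous results were local in time, in $H^{s,2s}$ for $s>5/4$ and in $H^s$ for $s>19/16$.

## 1. Introduction

We study real solutions of
$$u_t-\sigma\mathcal Hu_{xx}+u_{xyy}+uu_x=0,\qquad u(0)=\phi,\qquad \sigma=\pm1,\tag{1.1}$$
on $\mathbb R^2$, where $\mathcal H$ is the Hilbert transform in $x$. Equivalently, $u_t=i\omega(D)u-\frac12\partial_x(u^2)$ with $\omega(\xi,\eta)=\xi\eta^2+\sigma\xi|\xi|$. Smooth solutions conserve the $L^2$ norm and the energy
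$$\mathcal E(u)=\int\Big(\tfrac12u_y^2+\tfrac\sigma2\big||D_x|^{1/2}u\big|^2-\tfrac16u^3\Big).$$
Let $H^{s_1,s_2}$ be the Sobolev space with weight $\langle\xi\rangle^{s_1}+\langle\eta\rangle^{s_2}$, and put $E^s=H^{s,2s}$. The energy space is $E^{1/2}$. For $\sigma=1$ the conserved quantities control its norm, and solitary waves exist [EPB]. For $\sigma=-1$ the quadratic part of the energy is indefinite.

**Known results.** The flow map is not $C^2$ in any of these spaces [EP, RV], so Picard iteration fails.

* For $\sigma=-1$, Cunha and Pastor proved local well-posedness in $H^s$ for $s>2$ and in $H^{s_1,s_2}$ for $s_1\ge s_2>2$ [CP1], and later in $H^s$ for $s>11/8$ [CP2]. Nascimento reached $s>5/4$ [N1] and, in September 2026, $s>19/16$ [N2].
* For $\sigma=1$, Ribaud and Vento proved local well-posedness in $E^s$ for $s>5/4$ [RV]. They obtained global well-posedness in the energy space when $\xi|\xi|$ is replaced by $\xi|\xi|^\alpha$ with $8/5<\alpha\le2$. BO–ZK is the case $\alpha=1$.

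To our knowledge, global well-posedness of (1.1) was open even for smooth data. The stability theory of Esfahani, Pastor and Bona [EPB] takes suitable well-posedness as an assumption.

**New results.** Fix $\varepsilon=10^{-4}$ and $s_0=\frac12-\varepsilon$. A *solution* on a compact interval $I$ is a real distributional solution $u\in L^\infty(I;E^{s_0})$. We always take its weakly continuous representative.

**Theorem A.** *Let $\sigma=1$ and $\mathcal X=H^{s_1,s_2}$ with $1\le s_2\le2s_1$. This includes the energy space $E^{1/2}$ and $H^s(\mathbb R^2)$ for all $s\ge1$. For every real $\phi\in\mathcal X$, (1.1) has a global solution $u\in C(\mathbb R;\mathcal X)$, unique in $L^\infty_{loc}(\mathbb R;E^{s_0})$. The map $\phi\mapsto u$ is continuous from $\mathcal X$ to $C([-T,T];\mathcal X)$ for every $T$. Mass and energy are conserved, and*
$$\sup_t\|u(t)\|_{E^{1/2}}<\infty,\qquad \|u(t)\|_{\mathcal X}\le C_\phi(1+|t|)^{C_{\mathcal X}}.$$

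**Theorem B.** *Let $\sigma=\pm1$ and $\mathcal X=H^{s_1,s_2}$ with $2s_0\le s_2\le2s_1$. There is $c_{\mathcal X}>0$ with the following property. If $\phi\in\mathcal X$ is real, $\|\phi\|_{E^{s_0}}\le R$ and $T=c_{\mathcal X}(1+R)^{-8}$, then (1.1) has a solution $u\in C([-T,T];\mathcal X)$, depending continuously on $\phi\in\mathcal X$. On any interval, a solution in $L^\infty E^{s_0}$ is determined by its initial value.*

Theorem A supplies the well-posedness presumed in [EPB] for the quadratic nonlinearity. We do not prove global existence for $\sigma=-1$, and we have not optimized $\varepsilon$.

**Method.** On each frequency block we absorb the lower frequencies of the solution into a unitary linear flow. We measure the block in the $V^2$ space of that flow, in the sense of Koch and Tataru [KTa].

An interaction Morawetz identity gives bilinear estimates for these flows without loss. This idea comes from Planchon–Vega [PV] and Ifrim–Tataru [IT]. It shows that a wave of frequency $(N,N^{1/2})$ is essentially free on each of about $N^{1/4}$ time intervals, whereas [RV] uses $N$ intervals.

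On these intervals we estimate resonant interactions by a nonlinear Loomis–Whitney inequality, as in [BHHT, K]. We use the global algebraic form of that inequality [Z, D], together with a proof that transversality degenerates only to first order. Finally, an induction on frequency-dependent time scales (compare [KTz]) shows that every solution lies in our spaces.

We write $\|\cdot\|$ for the $L^2(\mathbb R^2)$ norm and $\zeta=(\xi,\eta)$. Until §5.3, all time intervals have length at most $1$.

## 2. Linear flows on frequency blocks

### 2.1. Definitions

Fix $\beta=7/20$. Let $\chi$ be a standard even cutoff, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\varphi(\xi)=(\chi(\xi)-\chi(2\xi))1_{\xi>0}$. With $N,M$ dyadic, first decompose
$$1=\chi(\xi)+\sum_{N\ge2,\pm}\varphi(\pm\xi/N),$$
assigning $N=1$ to the first term. For each term, let $M_0$ be the largest dyadic number not exceeding $N^\beta$, and decompose
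$$1=\chi(\eta/M_0)+\sum_{M>M_0,\pm}\varphi(\pm\eta/M),$$
assigning $M=M_0$ to the first term.

The products form a partition of unity $\{\psi_\nu\}$. We call $\nu$ a *block*, with parameters $N_\nu$, $M_\nu$ and $H_\nu=N_\nu+M_\nu^2$. It is *axial* if $M_\nu=M_0$. Note that $\sum_\nu H_\nu^{-\delta}<\infty$ for every $\delta>0$.

Define $\tilde\psi_\nu$ by replacing $\chi$ with $\chi(\cdot/4)$, and $\varphi$ with a cutoff equal to $1$ on $[\frac14,4]$ whose support is $[\frac18,8]$. Its support is a rectangle $R_\nu$ of area $O(H_\nu^{3/2})$, on which
$$1+|\xi|\sim N_\nu,\qquad|\eta|+N_\nu^\beta\sim M_\nu,\qquad1+|\xi|+\eta^2\sim H_\nu.$$
Let $P_\nu,\tilde P_\nu$ be the corresponding multipliers, and write $u_\nu=P_\nu u$.

Write $\lambda\prec\nu$ if $N_\lambda\le cN_\nu$ and $M_\lambda\le cM_\nu$, where the small absolute constant $c$ is fixed in Lemma 2. The function $u_{\prec\nu}=\sum_{\lambda\prec\nu}u_\lambda$ is real if $u$ is real. Put
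$$\mathcal A_\nu[a]=\tfrac12\tilde P_\nu(a\,\partial_x+\partial_x\,a)\tilde P_\nu,$$
where $a$ acts by multiplication.

A *$\nu$-flow* on $I$ is the propagator $S(t)$ of
$$v_t=i\omega(D)v-\mathcal A_\nu[a]v,\qquad a\text{ real},\quad\|a\|_{L^\infty(I\times\mathbb R^2)}\le M_\nu,$$
acting on $L^2$ functions with Fourier support in $R_\nu$. The generator is bounded and skew-adjoint, so $S(t)$ is unitary. The flow is *admissible* on $I$ if
$$\|\mathcal A_\nu[a]S(t)f\|_{L^1(I;L^2)}\le n_\nu\|f\|,\qquad n_\nu=H_\nu^{3\varepsilon}\begin{cases}N_\nu^{1/2},&\nu\text{ axial},\\(1+N_\nu/M_\nu)^{1/2},&\text{otherwise}.\end{cases}$$

For $v(t)=S(t)g(t)$ define
$$\|v\|_{V_S(I)}=\sup_I\|g\|+\sup_{t_0<\dots<t_k}\Big(\sum_i\|g(t_{i+1})-g(t_i)\|^2\Big)^{1/2},$$
and let $\|G\|_{Y_S(I)}$ be the supremum of $|\int_I\langle G,v\rangle dt|$ over $\|v\|_{V_S(I)}\le1$. Up to an absolute constant, both norms are subadditive when $I$ is cut into closed subintervals.

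If $(\partial_t-i\omega(D)+\mathcal A_\nu[a])v=G$, then testing $G$ against $S(t)$ applied to step functions gives
$$\|v\|_{V_S}\lesssim\|v(t_0)\|+\|G\|_{Y_S},\qquad\|v(t)\|\le\|v(t_0)\|+C\|G\|_{Y_S}.\tag{2.1}$$

**Lemma 1.** *Let $v=Sg$ with $\|v\|_{V_S(I)}\le1$. Extend $g$ by zero, restrict its time frequencies to $|\tau|\le L$, and apply $S$ to obtain $v^{\le L}$. Then $\|v-v^{\le L}\|_{L^2(I;L^2)}\lesssim L^{-1/2}$. Moreover, $v^{\le L}$ is a superposition of waves $e^{it\tau}S(t)f$, with $\|f\|=1$ and $|\tau|\le L$, of total mass $O(\log(2+L))$.*

*Proof.* For $r>0$,
$$\int\|g(t+r)-g(t)\|^2dt=\int_0^r\sum_k\|g(t+(k+1)r)-g(t+kr)\|^2dt\lesssim r.$$
Plancherel's theorem and averaging over $0<r<1/L$ give the first claim. Cauchy–Schwarz on dyadic intervals then gives $\int_{|\tau|\le L}\|\hat g(\tau)\|d\tau\lesssim\log(2+L)$. ∎

### 2.2. A bilinear estimate

**Lemma 2.** *Let $c$ be small enough and $\lambda\prec\nu$. Let $v$ and $v_1$ be solutions of any $\nu$-flow and any $\lambda$-flow, each with unit $L^2$ norm. Then*
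$$\|vv_1\|_{L^2(I\times\mathbb R^2)}^2\lesssim\begin{cases}M_\lambda/N_\nu,&\nu\text{ axial},\\N_\lambda/(N_\nu M_\nu),&\text{otherwise}.\end{cases}$$

*Proof.* Constants in this proof are independent of $c$. Write $N=N_\nu$ and $M=M_\nu$; both are at least $1/c$. In the axial case put $z=x$ and $\mathsf V=N$. Otherwise put $z=y$ and $\mathsf V=NM$.

Regard $v,v_1$ as functions of $z$ with values in $L^2$ of the other variable. Let $\rho(t,z)$ and $\rho_1(t,z)$ be their squared norms, and set
$$\mathcal I=\sup_{z_0}\int_I\!\int\rho(t,z)\rho_1(t,z+z_0)\,dz\,dt<\infty.$$
By Bernstein's inequality for $v_1$ in the other variable, it suffices to prove $\mathcal I\lesssim1/\mathsf V$.

The functional $\mathcal M(t)=\iint_{z'<z}\rho(t,z)\rho_1(t,z')\,dz\,dz'$ lies in $[0,1]$. With $b=\int_{-\infty}^z\rho_1$ and $b_1=\int_z^\infty\rho$,
$$\mathcal M'=2\operatorname{Re}\langle\partial_tv,bv\rangle+2\operatorname{Re}\langle\partial_tv_1,b_1v_1\rangle.$$

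*Main term.* The contribution of $i\omega(D)v$ is
$$-2\operatorname{Re}\int\rho_1\langle D_xD_yv,v\rangle\,dy\qquad\text{if }z=y,$$
and
$$\pm2\operatorname{Re}\int\rho_1\langle D_xv,v\rangle\,dx-\int\rho_1\|D_yv\|_{L^2_y}^2\,dx\qquad\text{if }z=x.$$
The time integral of the last term is $O(M^2\mathcal I)$.

Put $W(z)=v(z)\otimes v_1(z)$. The other two expressions equal $-2\langle D_xD_yW,W\rangle$ and $\pm2\langle D_xW,W\rangle$, up to the term where $D_z$ falls on $v_1$. Now $D_zv_1$ is a superposition of $z$-translates of $v_1$, of mass $O(M_\lambda)$ if $z=y$ and $O(N_\lambda)$ if $z=x$. So that term has time integral $O(c\mathsf V\mathcal I)$. By the Fourier support of $W$, each quadratic form has a fixed sign and size $\gtrsim\mathsf V\|W\|^2=\mathsf V\int\rho\rho_1\,dz$.

*Remaining terms.* Suppose a skew-adjoint operator $T$ has an operator-valued kernel bounded in norm by $k(z-z')$. Put $[T]=\int|z|k(z)\,dz$. We have $2\operatorname{Re}\langle Tv,bv\rangle=\langle[b,T]v,v\rangle$. Writing $b(z)-b(z')$ as an integral of $\rho_1$ and using Cauchy–Schwarz gives
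$$\int_I|2\operatorname{Re}\langle Tv,bv\rangle|\,dt\le[T]\,\mathcal I.$$
The same holds for $v_1,b_1$.

The kernels of the cutoffs in $\mathcal A_\nu$ give $[\mathcal A_\nu]\lesssim N\|a\|_\infty/M\le N$ if $z=y$, and $[\mathcal A_\nu]\lesssim\|a\|_\infty\le M$ if $z=x$. The analogous bounds hold for $\mathcal A_\lambda$.

It remains to treat $i\omega(D)v_1$, where we may insert the cutoff $\chi(\xi/8N_\lambda)\chi(\eta/8M_\lambda)$. If $z=y$, the term $\xi|\xi|$ contributes zero, and $\xi\eta^2$ has $[T]\lesssim N_\lambda M_\lambda$. If $z=x$, then $[T]\lesssim N_\lambda+M_\lambda^2$, because the kernel of $\xi|\xi|\chi(\xi)$ is $O(\langle x\rangle^{-3})$.

In the axial case $M^2\le N^{7/10}\le c^{3/10}N$. So in both cases, integration in time gives
$$\mathsf V\iint\rho\rho_1\lesssim1+c^{3/10}\mathsf V\mathcal I.$$
This also holds for every translate of $v_1$. Take the supremum and choose $c$ small. ∎

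**Lemma 3.** *For each $\lambda\prec\nu$, suppose $\|v_\lambda\|_{V_{S_\lambda}(I)}\le\alpha H_\lambda^{-1/2+2\varepsilon}$ for some $\lambda$-flow $S_\lambda$. Then for every $\nu$-flow $S$,*
$$\Big\|\mathcal A_\nu\Big[\sum_{\lambda\prec\nu}v_\lambda\Big]S(t)f\Big\|_{L^2(I;L^2)}\lesssim\alpha\,n_\nu\|f\|.$$

*Proof.* Apply Lemma 1 to $v_\lambda$ with $L=H_\nu^{10}$. The remainder is negligible by Bernstein's inequality. Both $\tilde P_\nu Sf$ and $N_\nu^{-1}\partial_x\tilde P_\nu Sf$ are superpositions of translates of $Sf$ of bounded mass, and these translates solve $\nu$-flows. So Lemma 2 bounds the contribution of each $\lambda$ by $C\alpha n_\nu H_\nu^{-\varepsilon}\log H_\nu\,\|f\|$. There are $O(\log^2H_\nu)$ such blocks. ∎

## 3. The geometry of resonances

Let $\zeta_1+\zeta_2+\zeta_3=0$. After relabelling and an overall change of sign, almost every triple has $0<\xi_1\le\xi_2$. Then $-\sum_j\omega(\zeta_j)$ is the polynomial
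$$\Phi=2\sigma\xi_1\xi_2+A\xi_1+B\xi_2,\qquad A=\eta_2^2+2\eta_1\eta_2,\quad B=\eta_1^2+2\eta_1\eta_2.$$
Its gradients are $\nabla_{\zeta_1}\Phi=(p,2P)$ and $\nabla_{\zeta_2}\Phi=(q,2Q)$, where
$$p=2\sigma\xi_2+A,\quad q=2\sigma\xi_1+B,\quad P=\xi_1\eta_2+\xi_2(\eta_1+\eta_2),\quad Q=\xi_1(\eta_1+\eta_2)+\xi_2\eta_1.$$
Put $m=|\eta_1|+|\eta_2|$. The linear map $(\eta_1,\eta_2)\mapsto(P,Q)$ has determinant $-(\xi_1^2+\xi_1\xi_2+\xi_2^2)$, so
$$|P|+|Q|\sim\xi_2m.\tag{3.1}$$

Transversality is measured by $D=pQ-qP$. The following vector fields annihilate $\Phi$, and $X_j$ keeps $\zeta_j$ fixed:
$$X_1=2Q\partial_{\xi_2}-q\partial_{\eta_2},\qquad X_2=2P\partial_{\xi_1}-p\partial_{\eta_1},$$
$$X_3=2(P-Q)(\partial_{\xi_1}-\partial_{\xi_2})-(p-q)(\partial_{\eta_1}-\partial_{\eta_2}).$$
Put $\Theta=\max_j|X_jD|$. For a set $\mathcal U$ of triples, let $[\mathcal U]$ be the best constant in
$$\int_{\mathcal U}f_1(\zeta_1)f_2(\zeta_2)f_3(\zeta_3)\,d\zeta_1d\zeta_2\le[\mathcal U]\prod_j\|f_j\|,\qquad f_j\ge0.$$

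**Lemma 4.** *Let $\mathcal U\subset\{|\Phi-\tau|\le n\}$, with $\tau\in\mathbb R$ and $n>0$.*

*(a) If $|D|\ge D_0$ on $\mathcal U$, then $[\mathcal U]\lesssim nD_0^{-1/2}$.*

*(b) If $\Theta\ge\Theta_0$ on $\mathcal U$, then $[\mathcal U]\lesssim n^{3/4}\Theta_0^{-1/4}$.*

*Proof.* We use the Loomis–Whitney case of Duncan's inequality [D]. For rational maps $\pi_j=(\pi_j^1,\pi_j^2)$ from $\mathbb R^3$ to $\mathbb R^2$, with $W_j=\nabla\pi_j^1\times\nabla\pi_j^2$, it states that
$$\int_{\mathbb R^3}|\det(W_1,W_2,W_3)|^{1/2}\prod_jf_j\circ\pi_j\lesssim\prod_j\|f_j\|,\tag{3.2}$$
with a constant depending only on the degrees.

For completeness we deduce (3.2) from Zhang's theorem for varieties [Z, Theorem 8.1]; see also [ZK]. For algebraic curves $Z_j\subset\mathbb R^3$ with unit tangents $T_j$, and a grid of cubes $\mathsf Q$ of side $\varrho$, that theorem gives
$$\sum_{\mathsf Q}\Big(\int_{\prod_j(Z_j\cap\mathsf Q)}|\det(T_1,T_2,T_3)|\Big)^{1/2}\lesssim\varrho^{3/2}\prod_j(\deg Z_j)^{1/2}.$$
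We may assume that the $f_j^2$ are continuous probability densities. We keep finitely many cubes inside the open set where $\det(W_1,W_2,W_3)\ne0$. Sample $k$ independent points from $f_j^2$. Their fibres in this open set lie in a curve $Z_j$ of degree $O(k)$. By the law of large numbers and the coarea formula, $k^{-1}$ times arc length on these fibres converges weakly to $(f_j\circ\pi_j)^2|W_j|\,dx$. Letting $k\to\infty$ and then $\varrho\to0$ gives (3.2).

(a) Where $p\ne0$, parametrize $\{\Phi=\tau'\}$ by $(\eta_1,\xi_2,\eta_2)$, using $\xi_1=(\tau'-B\xi_2)/p$. For $\pi_j=\zeta_j$ we obtain
$$W_1=p^{-1}(0,-2Q,q),\qquad W_2=(1,0,0),\qquad W_3=p^{-1}(p-q,\,2P-2Q,\,q-p).$$
Thus $|\det(W_1,W_2,W_3)|=2|D|/p^2$. Since $d\zeta_1d\zeta_2=|p|^{-1}d\tau'd\eta_1d\xi_2d\eta_2$, integrating (3.2) in $\tau'$ proves (a).

(b) Use (a) where $|D|\ge D_0$. Split the rest into three sets, on which $|X_jD|\ge\Theta_0$ for $j=1,2,3$ respectively. For fixed $\zeta_j$, the pair $(\Phi,D)$ is a polynomial map of the plane with Jacobian $\pm X_jD$. By Bézout's theorem, each value has $O(1)$ nondegenerate preimages. So the section of the $j$-th set has area $O(nD_0/\Theta_0)$. Cauchy–Schwarz gives
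$$[\mathcal U]\lesssim nD_0^{-1/2}+(nD_0/\Theta_0)^{1/2}.$$
Take $D_0=(n\Theta_0)^{1/2}$. ∎

The next lemma shows that one of these two bounds is always available near resonance.

**Lemma 5.** *Let $0<\xi_1\le\xi_2$. Put $\ell=\xi_2+m^2$ and $\kappa=\xi_1+\xi_2|\eta_1|m/\ell$. There is an absolute $c_1>0$ such that*
$$|\Phi|\le c_1\kappa\ell\qquad\text{and}\qquad m|D|\le c_1\kappa\ell^2$$
*together imply*
$$|\eta_2|\sim|\eta_3|\sim m\sim\xi_2^{1/2},\qquad m|\eta_1|\gtrsim\kappa,\qquad\Theta\gtrsim\kappa\xi_2^2.\tag{3.3}$$

*Proof.* Direct calculation gives three identities:
$$D=(\eta_1^2+\eta_1\eta_2+\eta_2^2)(\xi_1\eta_2-\xi_2\eta_1)+2\sigma(\xi_2Q-\xi_1P),\tag{3.4}$$
$$\xi_1\xi_2D=\Gamma+(\xi_2Q-\xi_1P)\Phi,\qquad\text{where }\Gamma=A\xi_1^2P-B\xi_2^2Q,\tag{3.5}$$
$$(X_1+X_2-X_3)D=4\eta_1pP-\xi_1p^2-4\eta_2qQ+\xi_2q^2.\tag{3.6}$$

The statement is invariant under $(\xi,\eta)\mapsto(r^2\xi,r\eta)$, so let $\xi_2=1$. It suffices to show that any sequence with $\Phi=o(\kappa\ell)$ and $mD=o(\kappa\ell^2)$ has a subsequence satisfying (3.3) with fixed constants.

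*The case $m\to0$ is impossible.* Here $\Phi=(2\sigma+o(1))\xi_1+O(|\eta_1|m)$, which forces $\xi_1\lesssim|\eta_1|m$. Then $Q=(1+o(1))\eta_1$ and $qP=O(|\eta_1|m^2)$. Hence $m|D|\sim m|\eta_1|\sim\kappa\ell^2$, a contradiction.

*The case $m\to\infty$ is impossible.* Put $G=\xi_1|\eta_2|+|\eta_1|$, so that $\kappa\ell\sim Gm$. The last term of (3.4) is $O(G)$, and $D=o(Gm^2)$. Hence $\xi_1\eta_2-\eta_1=o(G)$, so $\eta_1$ and $\eta_2$ have the same sign. But then $A\xi_1+B\ge Gm$ while $\xi_1\le G/m$. This contradicts $\Phi=o(Gm)$.

So we may assume that the sequence converges, with $m\sim1$ and $\kappa\sim|\zeta_1|$. There are three cases.

*Case 1: $\zeta_1\to0$.* Let $\eta_2\to\eta\ne0$ and $\zeta_1/|\zeta_1|\to(a,b)$, and put $p_0=2\sigma+\eta^2$. From $\Phi/|\zeta_1|\to0$ we get $(a,b)=\gamma(2\eta,-p_0)$ with $\gamma\ne0$. From $D/|\zeta_1|\to0$ and (3.4),
$$0=a\eta^3+b(2\sigma-\eta^2)=\gamma(3\eta^4-4).$$
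Thus $p_0\ne0$ and $b\ne0$. The right side of (3.6), divided by $|\zeta_1|$, tends to
$$4bp_0\eta-ap_0^2=-6\gamma\eta p_0^2\ne0.$$
This proves (3.3).

In the other two cases $\Phi=D=0$ at the limit point. It suffices to show that $\eta_1\eta_2\eta_3\ne0$ and $\Theta\ne0$ there.

*Case 2: $\xi_1=0$ and $\eta_1\ne0$ at the limit.* The equation $\Phi=0$ gives $\eta_1=-2\eta_2$ and $q=0$. Then $D=p\eta_1$ gives $p=0$. Consequently $X_2D=-4\sigma P^2=-4\sigma\eta_2^2\ne0$.

*Case 3: $\xi_1=r>0$ at the limit.* By (3.5), $\Gamma=0$. If $\eta_2=0$, then $\Gamma=-(1+r)\eta_1^3\ne0$. So $\eta_2\ne0$, and with $t=\eta_1/\eta_2$ we have $\Gamma=\eta_2^3g(t)$, where
$$g(t)=r^2(1+2t)(1+r+t)-t(t+2)(r+t+rt).$$
This cubic has negative leading coefficient, $g(-1)=-1-r^3<0$, and $g(0)>0$. It therefore has three simple real roots, none equal to $0$ or $-1$. Hence $\eta_1\eta_2\eta_3\ne0$ and $\nabla_\eta\Gamma\ne0$.

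Suppose that $\Theta=0$. We have $(P,Q)\ne0$ by (3.1). Also $(p,q)\ne0$, because $\xi_1p+\xi_2q=2\sigma\xi_1\xi_2$ when $\Phi=0$. So $D=0$ gives $(2P,2Q)=\theta(p,q)$ with $\theta\ne0$. With $e_j=\theta\partial_{\xi_j}-\partial_{\eta_j}$, at this point
$$X_2=pe_1,\qquad X_1=qe_2,\qquad X_3=(p-q)(e_1-e_2).$$
At most one of $p,q,p-q$ vanishes. So $e_1$ and $e_2$ annihilate both $\Phi$ and $D$, and hence $\Gamma$ by (3.5). That is, $\nabla_\eta\Gamma=\theta\nabla_\xi\Gamma$.

The polynomial $\Gamma$ is homogeneous in $(\xi_1,\xi_2)$ and in $(\eta_1,\eta_2)$ separately. By Euler's identity, both vectors are orthogonal to the nonzero vector $\nabla_\eta\Gamma$. They are therefore parallel, so $t=r$. Since $g(r)=3r^2(r^2-1)$, we get $\zeta_1=\zeta_2=(1,\eta)$, and $\Phi=0$ gives $\sigma=-3\eta^2$. At this point
$$p=-3\eta^2,\qquad P=3\eta,\qquad\partial_{\xi_1}D=15\eta^3,\qquad\partial_{\eta_1}D=-9\eta^2.$$
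Thus $X_2D=63\eta^4\ne0$, a contradiction. ∎

## 4. The trilinear estimate

Label a triple with sum zero so that $|\xi_1|\le|\xi_2|\le|\xi_3|$, and define
$$M=m+(1+|\xi_2|)^\beta,\qquad\mathfrak b=\min\Big(|\xi_2|,\ 1+|\xi_1|+\frac{|\xi_2||\eta_1|m}{M^2}\Big).$$
We regard $\mathfrak b$ as a symmetric function of the triple. For a measurable symbol $\mathfrak m$, put
$$\mathcal T=\int_I\int_{\zeta_1+\zeta_2+\zeta_3=0}\mathfrak m\,\prod_j\hat v_j(t,\zeta_j)\,d\zeta_1d\zeta_2\,dt.$$
Throughout this section, $S_j$ is an admissible $\nu_j$-flow on $I$ and $\|v_j\|_{V_{S_j}(I)}\le1$. The three potentials need not be related. Put
$$H=\max_jH_{\nu_j},\qquad h=\min_jH_{\nu_j},\qquad n=\max_jn_{\nu_j}.$$

**Proposition 6.** *If $|\mathfrak m|\le\mathfrak b$, then $|\mathcal T|\lesssim H^{-1/52+4\varepsilon}h^{1/2}$.*

### 4.1. Reduction to measure estimates

Let $\mathcal O$ be a set of triples with $\zeta_j\in R_{\nu_j}$, $0<\xi_1\le\xi_2$, $\xi_1\sim K$ and $|\eta_1|\sim\mu$. Put $\mathcal O_\tau=\mathcal O\cap\{|\Phi-\tau|\le n\}$.

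Tile the plane by $K\times\mu$ rectangles $\mathsf q$. Let $F_j$ be the supremum, over $\tau$, $\mathsf q$ and $\zeta_j$, of the area of the section of $\mathcal O_\tau\cap\{\zeta_2\in\mathsf q\}$ with $\zeta_j$ fixed. If $\zeta_2\in\mathsf q$, then $-\zeta_3$ lies in a fixed dilate of $\mathsf q$. Cauchy–Schwarz on each tile, and then over the tiles, gives
$$[\mathcal O]\lesssim(K\mu)^{1/2},\qquad[\mathcal O_\tau]\lesssim F_j^{1/2}\quad(j=1,2,3).\tag{4.1}$$

**Lemma 7.** *Let $|\mathfrak m|\le1_{\mathcal O}$ and $0<L\le H^{10}$. Up to a fixed power of $\log H$,*
$$|\mathcal T|\lesssim\sup_\tau\big[\mathcal O_\tau\cap\{|\Phi|\le4L\}\big]+\frac nL(K\mu)^{1/2}+L^{-1/2}\max_jF_j^{1/2}+H^{-4},\tag{4.2}$$
$$|\mathcal T|\lesssim\min_jF_j^{1/2}+H^{-4}.\tag{4.3}$$

*Proof.* First consider waves $e^{it\tau_j}S_j(t)f_j$ with $\|f_j\|=1$. By admissibility, we can cut $I$ into $O(n)$ intervals $J$ with $|J|\le1/n$, on which each potential term has $L^1(J;L^2)$ norm at most $1$. By Duhamel's formula, on $J$ each $S_jf_j$ is a superposition, of bounded mass, of unit free waves restricted to subintervals. This has two consequences.

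(i) Suppose $|\tau_j|\le L$, and put $\tau=\sum\tau_j$. Integrating the free waves in time and summing over $J$, we bound $\mathcal T$ by the norm of the trilinear form with kernel
$$1_{\mathcal O}\min\big(1,\,n/|\Phi-\tau|\big).$$
Cut $\{|\Phi|\le4L\}$ into slabs of width $n$. This part gives the first term of (4.2), times a logarithm. On $\{|\Phi|>4L\}$ the kernel is at most $n/L$, which gives the second term.

(ii) Pair two such waves through $\mathfrak m$, leaving $\zeta_j$ as the output frequency. We claim that the output has $L^2(I;L^2)$ norm $O(F_j^{1/2})$. To see this, majorize $1_J$ by a nonnegative function with integral $O(1/n)$ and Fourier support in $[-n,n]$. For any function $G$ on a section, this gives
$$\int_J\Big|\int e^{-it\Phi}G\Big|^2dt\lesssim\frac1n\sum_{k\in\mathbb Z}\Big(\int_{kn\le\Phi<(k+1)n}|G|\Big)^2.$$
On one tile the right side is at most $n^{-1}F_j\int|G|^2$. Integrate in $\zeta_j$ and sum over tiles as in (4.1). The output of two free waves then has $L^2(J;L^2)$ norm $O((F_j/n)^{1/2})$. Square-summing over the intervals $J$ proves the claim.

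For general $v_j$, use Lemma 1. Replacing each $v_j$ by $v_j^{\le H^{10}}$ costs $H^{-5}(K\mu)^{1/2}\lesssim H^{-4}$, up to logarithms. The term with all three factors $v_j^{\le L}$ is covered by (i). Every other term has a factor with $L^2L^2$ norm $O(L^{-1/2})$, and (ii) applies to the other two factors. This proves (4.2). Taking $L=H^{10}$ and using (4.1) gives (4.3). ∎

We estimate $F_j$ by two elementary bounds for a polynomial $f$ of one variable and degree at most two:
$$|\{|f-\tau|\le n,\ |f'|\ge d\}|\lesssim n/d,\qquad|\{|f-\tau|\le n\}|\lesssim(n/|f''|)^{1/2}.\tag{4.4}$$
On the sections with $\zeta_1$, $\zeta_2$, $\zeta_3$ fixed, the second $\eta$-derivative of $\Phi$ is $2\xi_1$, $2\xi_2$, $-2(\xi_1+\xi_2)$ respectively. So if $\xi_2\sim N$,
$$F_1\lesssim K(n/K)^{1/2},\qquad F_2,F_3\lesssim K(n/N)^{1/2}.\tag{4.5}$$

### 4.2. Proof of Proposition 6

By symmetry assume $0<\xi_1\le\xi_2$. The region where $\xi_1\le H^{-10}$ or $|\eta_1|\le H^{-10}$ is negligible by Cauchy–Schwarz. Divide the rest into $O(\log^4H)$ sets $\mathcal O$, on which
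$$\xi_1\sim K,\qquad\xi_2\sim N,\qquad|\eta_1|\sim\mu,$$
and $m$ has a fixed dyadic size. These sizes may be less than $1$. We now treat $m$ and $M$ as constants. On a nonempty piece,
$$H\sim N+M^2,\qquad M\gtrsim H^{7/20},\qquad h\gtrsim1+K+\min(\mu^2,N),\qquad n\lesssim H^{3\varepsilon}(1+N)^{1/2}.$$
Every bound below is at most linear in $n$. We write $\lessapprox$ to suppress a factor $H^{3\varepsilon}$ and powers of $\log H$. It suffices to prove $h^{-1/2}|\mathcal T|\lessapprox H^{-1/52}$ on each piece. We will use
$$nM^{-3/2}\lessapprox H^{1/2-21/40}=H^{-1/40}.\tag{4.6}$$

**Step 1: easy regions.** Suppose $m\ge(1+N)^2$. By (3.1) and (4.4), $\mathcal O$ splits into two sets, on each of which $\min_jF_j\lesssim Kn/(Nm)$. Since $\mathfrak b\lesssim N$, (4.3) gives
$$h^{-1/2}|\mathcal T|\lessapprox\big((1+N)^{3/2}/m\big)^{1/2}\le m^{-1/8}\sim H^{-1/16}.$$

Otherwise $H\lesssim(1+N)^4$. The estimate is trivial for bounded $H$, so we may assume that $N$ is large. Then $H\sim N+m^2$. Put
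$$\mathfrak s=K+N\mu m/M^2\lesssim N.$$
If $\mathfrak s\le1$, then $\mathfrak b\lesssim1$, and (4.3) and (4.5) give $h^{-1/2}|\mathcal T|\lessapprox N^{-1/8}\lesssim H^{-1/32}$.

We may therefore assume $\mathfrak b\lesssim\mathfrak s$. Set
$$\kappa=K+N\mu m/H,\qquad L=c_2\kappa H,$$
where $c_2>0$ is a constant much smaller than $c_1$. Note that
$$\mathfrak s\lesssim L/M^2.\tag{4.7}$$
It remains to bound the first three terms of (4.2), each multiplied by $\mathfrak sh^{-1/2}$.

**Step 2: the second term.** By (4.7), its contribution is $\lesssim nM^{-2}\mu^{1/2}\lesssim nM^{-3/2}$. Apply (4.6).

**Step 3: the third term.** The square of its contribution is $\max_j\mathfrak s^2F_j/(Lh)$. We show that, with one exception,
$$\mathfrak sF_j\lesssim h\,(Mn^{1/2}+n).\tag{4.8}$$
By (4.7), this bounds the square by $n^{1/2}/M+n/M^2\lessapprox H^{-1/10}$, which suffices.

For $j=2,3$ use $\mathfrak s\lesssim N$ and distinguish three cases.

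* If $m^2\gtrsim N$, then (4.8) follows from (4.5).
* Suppose $m^2\ll N$, and either $j=2$ or $K\ll N$. The $\xi$-derivative of $\Phi$ on the section is $p$ or $p-q$, and has size $N$. So $F_j\lesssim\mu n/N$, and $\mu\lesssim h$.
* Suppose $m^2\ll N$, $j=3$ and $K\sim N$. The second $\xi$-derivative is $-4\sigma$. So $F_3\lesssim\mu n^{1/2}$, and $N\lesssim h$.

For $j=1$, suppose first that $N\mu\gg KM$. Then $|Q|\sim N\mu$, so $F_1\lesssim Kn/(N\mu)$. Also $\mathfrak s\lesssim N\mu/M$, and (4.8) follows.

The exception is $j=1$ with $N\mu\lesssim KM$. Here $\mathfrak s\lesssim K$ and $L\gtrsim KH$. So (4.5) gives directly
$$\mathfrak s^2F_1/(Lh)\lesssim(Kn)^{1/2}/H\lessapprox H^{-1/4}.$$

**Step 4: the resonant term.** Assume that $\mathcal O\cap\{|\Phi|\le4L\}$ is nonempty. We first check that $h\gtrsim\kappa$. If $\mu\sim m$, this follows from $N\mu m/H\lesssim\min(\mu^2,N)$. If $\mu\ll m$, write $\Phi=\xi_1p+\xi_2B$. Since $|\xi_2B|\sim N\mu m$ and $|\xi_1p|\lesssim KH$, the condition $|\Phi|\le4L$ forces $\kappa\sim K\lesssim h$.

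Split the resonant set according to Lemma 5. Where its second hypothesis fails, $|D|\gtrsim\kappa H^2/M$. By Lemma 4(a) and (4.7), the contribution is at most a constant times
$$\frac{\kappa H}{M^2}\,\kappa^{-1/2}\,n\Big(\frac M{\kappa H^2}\Big)^{1/2}=nM^{-3/2},$$
and (4.6) applies.

On the remaining set (3.3) holds. In particular $H\sim M^2\sim N$ and $\mathfrak s\lesssim\kappa\lesssim N$. By Lemma 4(b), the contribution is at most a constant times
$$\kappa^{1/2}n^{3/4}(\kappa N^2)^{-1/4}=\kappa^{1/4}n^{3/4}N^{-1/2}.\tag{4.9}$$
Since $|\eta_2|\sim|\eta_3|\sim N^{1/2}$, the blocks $\nu_2,\nu_3$ are not axial, and $n_{\nu_2},n_{\nu_3}\lessapprox N^{1/4}$. Also $K\le\kappa\lesssim N^{1/2}\mu$.

* If $\nu_1$ is not axial, then $N_{\nu_1}/M_{\nu_1}\lesssim N^{1/2}$. So $n\lessapprox N^{1/4}$, and (4.9) is $\lessapprox N^{-1/16}$.
* If $\nu_1$ is axial, then $\mu\lesssim(1+\kappa)^{7/20}$, which gives $\kappa\lesssim N^{10/13}$. So $n\lessapprox N^{5/13}$, and (4.9) is $\lessapprox N^{10/52+15/52-1/2}=N^{-1/52}$.

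This proves Proposition 6. ∎

## 5. The nonlinear problem

### 5.1. The equation on a block

A solution satisfies
$$(\partial_t-i\omega(D)+\mathcal A_\nu[u_{\prec\nu}])u_\nu=\mathcal B_\nu(u,u),\tag{5.1}$$
where
$$2\mathcal B_\nu(f,g)=\mathcal A_\nu[f_{\prec\nu}]P_\nu g+\mathcal A_\nu[g_{\prec\nu}]P_\nu f-P_\nu\partial_x(fg).$$
Let $\psi_{\prec\nu}=\sum_{\lambda\prec\nu}\psi_\lambda$. At inputs $\zeta',\zeta''$ and output $\zeta=\zeta'+\zeta''$, the symbol of $-2i\mathcal B_\nu$ is
$$\psi_{\prec\nu}(\zeta')(\xi''+\tfrac12\xi')\psi_\nu(\zeta'')+\psi_{\prec\nu}(\zeta'')(\xi'+\tfrac12\xi'')\psi_\nu(\zeta')-\xi\psi_\nu(\zeta).$$
It is supported in $\zeta\in R_\nu$ and is $O(|\xi|)$.

We claim that it is also $O(\mathfrak b)$ for the triple $(\zeta',\zeta'',-\zeta)$. The bound $O(|\xi|)$ suffices if $-\zeta=\zeta_1$, if $1+|\xi_1|\gtrsim|\xi_2|$, or if $|\eta_1|\gtrsim M$. In the remaining case, say $\zeta'=\zeta_1$, we have
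$$N_\nu\sim|\xi_2|,\qquad M_\nu\sim M,\qquad\psi_{\prec\nu}(\zeta')=1,\qquad\psi_\nu(\zeta')=0.$$
The claim then follows from the mean value theorem, because $|\partial_\xi\psi_\nu|\lesssim N_\nu^{-1}$ and $|\partial_\eta\psi_\nu|\lesssim|\eta|M_\nu^{-2}$.

For blocks $\nu,\lambda,\lambda'$, let $H$ and $h$ be the largest and smallest of $H_\nu,H_\lambda,H_{\lambda'}$. If the blocks interact, the two largest are comparable, so
$$H_\nu H_\lambda H_{\lambda'}\sim H^2h.\tag{5.2}$$
Complex conjugation takes an admissible flow to an admissible flow on the reflected block. So Proposition 6 gives the following estimates, in which each norm may refer to its own admissible flow:
$$\|\mathcal B_\nu(v_\lambda,v_{\lambda'})\|_Y\lesssim H^{-1/52+4\varepsilon}h^{1/2}\|v_\lambda\|_V\|v_{\lambda'}\|_V,\tag{5.3}$$
$$\|\mathcal A_\nu[v_\lambda]v_\nu\|_Y\lesssim H_\nu^{1-1/52+4\varepsilon}H_\lambda^{-1/2}\|v_\lambda\|_V\|v_\nu\|_V\qquad(\lambda\prec\nu).\tag{5.4}$$
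For (5.4), the symbol is $O(N_\nu)$, and on its support
$$N_\nu H_\lambda/H_\nu\sim N_\nu(1+|\xi_1|+\eta_1^2)/H_\nu\lesssim\mathfrak b.$$
For arbitrary flows, Cauchy–Schwarz in frequency gives the crude bound
$$\|\mathcal B_\nu(v_\lambda,v_{\lambda'})\|_{Y(I)}\lesssim|I|\,H_\nu h^{3/4}\|v_\lambda\|_{L^\infty L^2}\|v_{\lambda'}\|_{L^\infty L^2}.\tag{5.5}$$

### 5.2. Estimates for small solutions

Let $u$ be any solution on $I_0=[0,T]$, $T\le1$, with $\|u\|_{L^\infty E^{s_0}}\le\alpha$ and $\alpha$ sufficiently small. Bernstein's inequality gives
$$\|u_{\prec\nu}\|_\infty\le C\alpha N_\nu^\varepsilon M_\nu^{1/2}\le M_\nu.$$
So $u_{\prec\nu}$ defines a $\nu$-flow $S_\nu$. We measure $u_\nu$ and $\mathcal B_\nu(u,u)$ in the spaces of this flow.

**Proposition 8.** *Every $S_\nu$ is admissible on $I_0$, and $\|u_\nu\|_{V(I_0)}\lesssim\alpha H_\nu^{-s_0}$.*

*Proof.* We prove, for $\theta=\frac94,\frac94-\varepsilon,\dots,0$ in turn, that
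$$\|u_\nu\|_{V(I)}\lesssim\alpha H_\nu^{-s_0}\qquad\text{for all }\nu\text{ and all }I\subset I_0\text{ with }|I|\le H_\nu^{-\theta}.\tag{5.6}$$
The number of steps is fixed, so one choice of $\alpha$ serves for all of them. For $\theta=\frac94$, use (2.1) and the bound $\|\mathcal B_\nu(u,u)\|\lesssim H_\nu^{7/4}\alpha^2$.

Assume (5.6) for $\theta+\varepsilon$. Joining intervals gives
$$\|u_\lambda\|_{V(J)}\lesssim\alpha H_\lambda^{-1/2+2\varepsilon}\qquad\text{whenever }|J|\le H_\lambda^{-\theta}.$$
By Lemma 3, each $S_\lambda$ is admissible on these intervals.

Fix $\nu$ and $I$ with $|I|\le H_\nu^{-\theta}$. For interacting $\lambda,\lambda'$, put $\Lambda=H/H_\nu$. By (5.2),
$$\big(H_\nu h/(H_\lambda H_{\lambda'})\big)^{1/2}\sim\Lambda^{-1}.$$
We can cut $I$ into $O(\Lambda^\theta)$ intervals of length at most $H^{-\theta}$ and use (5.3) on each. Alternatively we can use (5.5) on all of $I$. Together these give
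$$H_\nu^{1/2}\|\mathcal B_\nu(u_\lambda,u_{\lambda'})\|_{Y(I)}\lesssim\alpha^2H^{8\varepsilon}\min\big(H^{-1/52}\Lambda^{\theta-1},\ H^{5/4-\theta}\Lambda^{\theta-9/4}\big).$$

If $\theta\le1$, the minimum is at most $H^{-1/52}$. If $\theta=1+r$ with $0<r\le\frac54$, take the geometric mean with weights $1-\frac45r$ and $\frac45r$. The powers of $\Lambda$ cancel, and the exponent of $H$ is
$$-\frac1{52}+\frac45r\Big(\frac7{26}-r\Big)\le-\frac4{845}<-8\varepsilon.$$
So the sum over $\lambda,\lambda'$ converges, and (2.1) gives (5.6). At $\theta=0$, Lemma 3 gives admissibility on $I_0$. ∎

Let $\mathcal X$ be as in Theorem B, and put $w_\nu=N_\nu^{s_1}+M_\nu^{s_2}$. Since $s_2\le2s_1$, the weight of $\mathcal X$ is comparable to $w_\nu$ on $R_\nu$, including on axial blocks. We use the equivalent norm $\|f\|_{\mathcal X}^2=\sum w_\nu^2\|f_\nu\|^2$. From now on the smallness of $\alpha$ may depend on $\mathcal X$. Put $\delta=1/200$.

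**Proposition 9.** *If $u(0)=\phi\in\mathcal X$ and $0<\gamma\le1$, then*
$$\sup_{I_0}\|u_\nu(t)\|\le\|\phi_\nu\|+Cw_\nu^{-\gamma}H_\nu^{-\delta}\sup_\lambda w_\lambda^\gamma\|\phi_\lambda\|.\tag{5.7}$$

*Proof.* Let $W_\nu=\min(w_\nu^\gamma,k)$ and $\mathcal N=\sup_\nu W_\nu\|u_\nu\|_V$. This is finite by Proposition 8. On interacting triples, $W_\nu\lesssim W_\lambda+W_{\lambda'}$, uniformly in $k$.

In (5.3), bound the input with the larger weight using $\mathcal N$, and the other input using Proposition 8. Since $H^{-1/52+5\varepsilon}\le(H_\nu H_\lambda H_{\lambda'})^{-\delta}$, summation gives
$$W_\nu\|\mathcal B_\nu(u,u)\|_Y\lesssim\alpha H_\nu^{-\delta}\mathcal N.$$
For small $\alpha$, the first part of (2.1) yields $\mathcal N\lesssim\sup_\lambda W_\lambda\|\phi_\lambda\|$. Now use the second part of (2.1) and let $k\to\infty$. ∎

**Proposition 10.** *If $u,u'$ are two solutions on $I_0$, both bounded by $\alpha$ in $L^\infty E^{s_0}$, then*
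$$\sup_\nu\ \sup_{I_0}\ H_\nu^{-1/2}\|u_\nu(t)-u'_\nu(t)\|\lesssim\|u(0)-u'(0)\|.$$

*Proof.* Put $d=u-u'$ and $z=\frac12(u+u')$. Then
$$(\partial_t-i\omega(D)+\mathcal A_\nu[z_{\prec\nu}])d_\nu=2\mathcal B_\nu(z,d)-\mathcal A_\nu[d_{\prec\nu}]z_\nu.$$
The flows with potentials $z_{\prec\nu}$ are admissible, by Proposition 8 and Lemma 3 applied to $u$ and $u'$ separately. Using these flows, put $\mathcal D=\sup_\nu H_\nu^{-1/2}\|d_\nu\|_V$.

On the right side, split $z$ into $u$ and $u'$, each measured in its own flows. By (5.2), $hH_{\lambda'}\lesssim H_\nu H_\lambda$. So (5.3) and (5.4) give
$$H_\nu^{-1/2}\|\mathcal B_\nu(z_\lambda,d_{\lambda'})\|_Y\lesssim\alpha\mathcal DH^{-1/52+5\varepsilon},\qquad H_\nu^{-1/2}\|\mathcal A_\nu[d_\lambda]z_\nu\|_Y\lesssim\alpha\mathcal DH_\nu^{-1/52+5\varepsilon}.$$
Summing and using (2.1), we obtain $\mathcal D\lesssim\|d(0)\|+\alpha\mathcal D$.

The same calculation, with $d$ on the right side also split into $u$ and $u'$ in their own flows, shows that $\mathcal D<\infty$. So the last term can be absorbed. ∎

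### 5.3. Proofs of the theorems

Equation (1.1) is invariant under $(t,x)\mapsto(-t,-x)$ and under the scaling
$$u\mapsto r\,u(r^2t,rx,r^{1/2}y).$$
For $r\le1$ and $s\ge0$, this scaling multiplies the $E^s$ norm by at most $r^{1/4}$.

**Proof of Theorem B.** *Uniqueness.* Rescale two given solutions until both are small in $L^\infty E^{s_0}$. Then apply Proposition 10 on successive intervals of length at most $1$.

*Existence.* By scaling with $r\sim_{\mathcal X}(1+R)^{-4}$, it suffices to work on $[0,1]$ with data that are small in $E^{s_0}$. Let $\phi^k\to\phi$ in $\mathcal X$ be frequency truncations.

The classical theory gives solutions $u^k$, continuous in $H^3$, with lifespan depending only on the $H^3$ norm. This is [CP1, Theorem 1.1]; the proof uses only the skew-adjointness of the linear multiplier and applies to both signs. Estimate (5.7) for $E^{s_0}$, with $\gamma=1$, and a continuity argument keep $u^k$ small in $E^{s_0}$. Estimate (5.7) for $H^3$ then extends $u^k$ to $[0,1]$.

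By Proposition 10, each block $u^k_\nu$ converges in $C([0,1];L^2)$. By (5.7),
$$\sup_t\Big(\sum_{H_\nu>H_0}w_\nu^2\|u^k_\nu(t)\|^2\Big)^{1/2}\le\Big(\sum_{H_\nu>H_0}w_\nu^2\|\phi^k_\nu\|^2\Big)^{1/2}+CH_0^{-\delta/2}\|\phi^k\|_{\mathcal X}.$$
The right side tends to zero as $H_0\to\infty$, uniformly in $k$. Hence $u^k$ converges in $C([0,1];\mathcal X)$, and the limit solves (1.1).

*Continuity.* The argument of the last paragraph applies to the solutions with any sequence of small data converging in $\mathcal X$. ∎

**Proof of Theorem A.** Mass and energy are conserved for $H^3$ solutions and are continuous on $E^{1/2}$. By Theorem B they are conserved for data in $\mathcal X\subset E^{1/2}$. The Gagliardo–Nirenberg inequality [EPB, §1]
$$\|u\|_{L^3}^3\lesssim\|u\|^{3/2}\,\big\||D_x|^{1/2}u\big\|\,\|u_y\|^{1/2}$$
gives, for $\sigma=1$,
$$\|u(t)\|_{E^{1/2}}^2\lesssim|\mathcal E(\phi)|+\|\phi\|^2+\|\phi\|^{3/2}\|u(t)\|_{E^{1/2}}^{3/2}.$$
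So the $E^{1/2}$ norm stays bounded. The lifespan in Theorem B depends on the data only through the $E^{s_0}$ norm. Iteration therefore gives global existence, uniqueness and continuous dependence in $\mathcal X$.

For the growth bound, rescale so that $u$ is small in $E^{1/2}$ for all time. Choose $\gamma<1$ such that $w_\nu^{1-\gamma}\lesssim H_\nu^{\delta/2}$. Multiply (5.7) by $w_\nu$, take the $\ell^2$ norm, and use the bound on the mass. This gives
$$\sup_{k\le t\le k+1}\|u(t)\|_{\mathcal X}\le\|u(k)\|_{\mathcal X}+C\|u(k)\|_{\mathcal X}^\gamma.$$
Hence $\|u(t)\|_{\mathcal X}\le C_\phi(1+|t|)^{1/(1-\gamma)}$. ∎

## References

[BHHT] I. Bejenaru, S. Herr, J. Holmer, D. Tataru, *On the 2D Zakharov system with $L^2$ Schrödinger data*, Nonlinearity 22 (2009).

[CP1] A. Cunha, A. Pastor, *The IVP for the Benjamin–Ono–Zakharov–Kuznetsov equation in weighted Sobolev spaces*, J. Math. Anal. Appl. 417 (2014); arXiv:1305.0509.

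[CP2] A. Cunha, A. Pastor, *The IVP for the Benjamin–Ono–Zakharov–Kuznetsov equation in low regularity Sobolev spaces*, J. Differential Equations 261 (2016); arXiv:1601.02803.

[D] J. Duncan, *An algebraic Brascamp–Lieb inequality*, J. Geom. Anal. 31 (2021); arXiv:2001.03141.

[EP] A. Esfahani, A. Pastor, *Ill-posedness results for the (generalized) Benjamin–Ono–Zakharov–Kuznetsov equation*, Proc. Amer. Math. Soc. 139 (2011).

[EPB] A. Esfahani, A. Pastor, J. L. Bona, *Stability and decay properties of solitary-wave solutions to the generalized BO–ZK equation*, Adv. Differential Equations 20 (2015); arXiv:0909.2020.

[IT] M. Ifrim, D. Tataru, *Global solutions for 1D cubic dispersive equations, Part III: the quasilinear Schrödinger flow*, arXiv:2306.00570.

[K] S. Kinoshita, *Global well-posedness for the Cauchy problem of the Zakharov–Kuznetsov equation in 2D*, Ann. Inst. H. Poincaré Anal. Non Linéaire 38 (2021).

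[KTa] H. Koch, D. Tataru, *Dispersive estimates for principally normal pseudodifferential operators*, Comm. Pure Appl. Math. 58 (2005).

[KTz] H. Koch, N. Tzvetkov, *On the local well-posedness of the Benjamin–Ono equation in $H^s(\mathbb R)$*, Int. Math. Res. Not. (2003).

[N1] A. C. Nascimento, *On special regularity properties of solutions of the Benjamin–Ono–Zakharov–Kuznetsov (BO–ZK) equation*, Commun. Pure Appl. Anal. 19 (2020).

[N2] A. C. Nascimento, *On the local well-posedness of the Benjamin–Ono–Zakharov–Kuznetsov equation*, arXiv:2609.02423.

[PV] F. Planchon, L. Vega, *Bilinear virial identities and applications*, Ann. Sci. Éc. Norm. Supér. 42 (2009); arXiv:0712.4076.

[RV] F. Ribaud, S. Vento, *Local and global well-posedness results for the Benjamin–Ono–Zakharov–Kuznetsov equation*, Discrete Contin. Dyn. Syst. 37 (2017); arXiv:1601.00856.

[Z] R. Zhang, *The endpoint perturbed Brascamp–Lieb inequalities with examples*, Anal. PDE 11 (2018); arXiv:1510.09132.

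[ZK] P. Zorin-Kranich, *Kakeya–Brascamp–Lieb inequalities*, arXiv:1807.09604.
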